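\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\1}{{\bf 1}}
\newcommand{\wt}{{\rm wt}\,}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Ann}{{\rm Ann}\,}
\newcommand{\tr}{{\rm tr}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\pf}{\noindent{\em Proof.}\ \ }
\newcommand{\QED}{\hfill$\Box$\bigskip}
\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\Large\bf On finiteness of orbifold extensions\\ of vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a strongly finitely generated vertex operator algebra $V$ of CFT type can be written as an orbifold $W^G$, with $W$ simple, strongly finitely generated and of CFT type, for only finitely many compact groups $G$. The group of components of $G$ has at most as many conjugacy classes as Zhu's algebra $A(V)$ has minimal prime ideals, and the rank of $G$ is at most the dimension of the associated variety of $V$. Neither rationality nor $C_2$-cofiniteness is assumed. In particular, a freely generated vertex operator algebra with finitely many generators is not such an orbifold for any nontrivial finite group.
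\end{abstract}

\section{Introduction}

Orbifold theory compares a simple vertex operator algebra $W$ with its fixed point subalgebra $V=W^G$. Dong and Han \cite{DH} related the rationality of $V$ to the twisted modules of $W$ for finite abelian $G$, assuming that $V$ is $C_2$-cofinite. By \cite{CM}, \cite{Mc} and \cite{R} it is now known that strong rationality passes from $W$ to $W^G$ for every finite group $G$. This paper is concerned with the inverse problem. Given $V$, which groups $G$ can occur?

If $V$ is $C_2$-cofinite the answer is a finite list. Indeed, the multiplicity spaces of the irreducible characters of $G$ are inequivalent irreducible $V$-modules \cite{DLM1}, and $V$ has only finitely many of these. This argument gives nothing for the Heisenberg algebras, the generic Virasoro, affine and $W$-algebras, or their orbifolds, which have continuous families of modules. Moreover, the commutative analogue is false: a polynomial ring in one variable is the ring of invariants of a cyclic group of any order acting on another polynomial ring. We show that finiteness nevertheless holds for vertex operator algebras.

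Write $X_V$ for the associated variety of $V$, and $\nu(V)$ for the number of minimal prime ideals of Zhu's algebra $A(V)$. If $V$ is strongly finitely generated, then $\dim X_V$ and $\nu(V)$ are finite. Let $G^\circ$ denote the identity component of $G$.

\begin{mthm}\label{t1}
Let $V$ be a strongly finitely generated vertex operator algebra of CFT type. Suppose that $V\cong W^G$, where $W$ is a simple, strongly finitely generated vertex operator algebra of CFT type and $G$ is a compact group acting faithfully and continuously on $W$. Then

(1) $G/G^\circ$ has at most $\nu(V)$ conjugacy classes;

(2) the rank of $G$ is at most $\dim X_V$.

\noindent Consequently only finitely many groups $G$, up to isomorphism, occur for a given $V$.
\end{mthm}

For finite $G$ this resembles the finiteness of the local fundamental group of a log terminal singularity \cite{X}, \cite{Br}, although the proof is unrelated. We count twisted sectors. It is known that the irreducible $V$-modules coming from different sectors are inequivalent \cite{MT}, \cite{DRX}. We need much more, namely that they do not even lie in a common family:

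\begin{mthm}\label{t2}
Let $W$ be a simple vertex operator algebra of CFT type and $G$ a compact Lie group of automorphisms of $W$. Assume that $A=A(W^G)$ is Noetherian. Let $g,g'\in G$ have finite order, and let $U,U'$ be the top levels of admissible $g$-twisted and $g'$-twisted $W$-modules. If there is a prime ideal $P$ of $A$ such that
$$P+\Ann_AU\neq A\quad\mbox{and}\quad P+\Ann_AU'\neq A,$$
then $g$ and $g'$ are conjugate in $G/G^\circ$.
\end{mthm}

The idea is that a $G$-invariant product of fields of $W$ has a correlation function with values in $A$, and that in a twisted sector the exponents of this function record the eigenvalues of $g$. We show that the exponents are rational modulo every prime ideal, so that they cannot vary in a family. The finiteness of $G/G^\circ$ enters through the identity which Benson used to prove Noether's bound in invariant theory (see \cite{DK}).

To deduce Theorem \ref{t1} we need every sector to be nonzero. For $C_2$-cofinite $W$ this is due to Dong, Li and Mason \cite{DLM3}, and we follow their idea of examining $\tr\, gq^{L(0)}$ as $q\to1$. See \cite{H} for lower bounded generalized twisted modules, and \cite{DGRZ} for trace estimates under strong finite generation and for the twist by $e^{2\pi iL(0)}$. We include a proof of the form of the statement that we use.

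Theorem \ref{t1} bounds the groups and not the algebras $W$. For a torus there may be infinitely many $W$, as lattice extensions of a Heisenberg algebra show. We also do not settle Zhu's conjecture that rationality implies $C_2$-cofiniteness, which lies behind the hypotheses of \cite{DH}. For algebras of CFT type it is known under strong finite generation \cite{DGRZ}, but the general case remains open.

The paper is organized as follows. In Section 2 we recall some definitions and introduce the correlation functions. Theorem \ref{t2} is proved in Section 3 and Theorem \ref{t1} in Section 4. Section 5 contains applications.

\section{Basics}

All vertex operator algebras are over $\C$ and of CFT type, that is, $W=\oplus_{n\ge0}W_n$ and $W_0=\C\1$. We write $Y(a,z)=\sum_na_nz^{-n-1}$ and $W_{\le h}=\oplus_{n\le h}W_n$, and $o(a)=a_{\wt a-1}$ for homogeneous $a$. We call $W$ {\em strongly finitely generated} if it is spanned by the vectors $u^1_{-j_1}\cdots u^p_{-j_p}\1$ with $j_i\geq1$ and $u^i$ in a fixed finite set.

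Let $[v]$ be the class of $v\in V$ in $A(V)$, and $F_nA(V)$ the image of $V_{\le n}$. Then ${\rm gr}A(V)$ is a quotient of the commutative algebra $V/C_2(V)$, whose maximal spectrum is $X_V$ \cite{Z}, \cite{ALY}. If $V$ is strongly finitely generated, then $V/C_2(V)$ is finitely generated. Hence $A(V)$ is left and right Noetherian, it has finitely many minimal prime ideals, and
\begin{equation}\label{gk}
\dim F_nA(V)=O(n^{\dim X_V}).
\end{equation}

Let $g$ be an automorphism of $W$ of order $T$, and put $W^r=\{a\mid ga=e^{-2\pi ir/T}a\}$. In a $g$-twisted module the modes $a_n$ of $a\in W^r$ have $n\in r/T+\Z$. Set $Y[a,x]=Y(e^{xL(0)}a,e^x-1)$ and
\begin{equation}\label{kappa}
\kappa_0(x)=\frac{e^x}{(e^x-1)^2},\qquad \kappa_r(x)=\frac{e^{rx/T}}{e^x-1}\quad(0<r<T).
\end{equation}
After the substitution $z=e^x-1$, the twisted Zhu algebra $A_g(W)$ of \cite{DLM2} is the quotient of $W$ by the span of the vectors $\Res_x\kappa_r(x)Y[a,x]b$ with $a\in W^r$ and $b\in W$. Every $A_g(W)$-module is the top level $M(0)$ of an admissible $g$-twisted module $M$ \cite{DLM2}. We also use Zhu's second grading operator $L[0]$ \cite{Z}. It commutes with $g$, it is diagonalizable on $W_{\le h}$ with eigenvalues in $\{0,\dots,h\}$, and
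\begin{equation}\label{scale}
\lambda^{L[0]}Y[a,x]b=Y[\lambda^{L[0]}a,\lambda x]\lambda^{L[0]}b .
\end{equation}

From now on $W$ is simple, $G$ is a compact Lie group acting faithfully and continuously on $W$, $V=W^G$ and $A=A(V)$. Every irreducible representation of $G$ occurs in $W$ \cite{DLM1}.

\begin{lem}\label{dual}
Let $E\subset W_h$ be a nontrivial irreducible $G$-submodule with basis $e_\alpha$. There are $h'$ and $b^\alpha\in W_{h'}$, transforming under $G$ as the dual basis, such that $(b^\alpha)_{h+h'-1}e_\gamma=\delta_{\alpha\gamma}\1$.
\end{lem}

\pf Since $W$ is simple, it is spanned by the $b_ne$ for any fixed $e\ne0$ \cite{DM}. So for some $h'$ the $G$-map $W_{h'}\to E^*$, $b\mapsto b_{h+h'-1}|_E$, is nonzero. It is then onto, and we take an equivariant section. \QED

Let $I=\{1,\dots,k\}$, whose elements we call {\em slots}, and let $t\in W^{\otimes I}$. Fix bounds $h_i$ for the weights occurring in the slots, and even integers $N_{ij}\geq h_i+h_j$. Put $\Delta=\prod_{i<j}(z_i-z_j)^{N_{ij}}$ and $L=\deg\Delta$. For $t=a^1\otimes\cdots\otimes a^k$ define
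$${\mathcal H}_t=\Delta\,Y(z_1^{L(0)}a^1,z_1-1)\cdots Y(z_k^{L(0)}a^k,z_k-1)\1,$$
and extend linearly. By locality this is a power series in the $z_i-1$, and the order of the slots does not matter. If $t$ is $G$-invariant, the coefficients lie in $V$, and we let
$$H_t\in A[[z_1-1,\dots,z_k-1]]$$
be the image of ${\mathcal H}_t$. For a single slot, $H_v=[v]$. We put $\theta_i=z_i\partial/\partial z_i$ and $\theta_S=\sum_{i\in S}\theta_i$ for $S\subset I$.

Let $g\in G$ have finite order, and let $M$ be an admissible $g$-twisted $W$-module with top level $U$. Then $U$ is an $A$-module. Suppose that $ga^i=e^{2\pi i\mu_i}a^i$ with $\sum\mu_i\in\Z$. By the twisted commutativity and associativity \cite{Li}, the series $o({\mathcal H}_t)|_U$ is the Taylor expansion at $z_i=1$ of the component $U\to U$ of
$$\Delta\,Y_M(z_1^{L(0)}a^1,z_1)\cdots Y_M(z_k^{L(0)}a^k,z_k).$$
This component is homogeneous of degree $L$. Any one of the fields can be moved to the right, so no variable has a negative exponent. Therefore
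\begin{equation}\label{top}
o({\mathcal H}_t)|_U=\sum_\xi c_\xi z^\xi,\qquad \xi_i\in\mu_i+\Z,\quad \xi_i\ge0,\quad\sum_i\xi_i=L,
\end{equation}
where $c_\xi\in{\rm End}\,U$. In particular, for invariant $t$ the series $H_t$ is, modulo $\Ann U$, a finite sum of joint eigenvectors of the $\theta_i$.

We need a criterion for some of these eigenvectors to be nonzero. Suppose that the slots come in pairs, with variables $(x_j,y_j)$. The first slot of a pair carries vectors $e_\alpha$ and the second carries vectors $b^\alpha$ as in Lemma \ref{dual}, where $E$ may depend on $j$. For a tensor $s$ of this kind let $c(s)\in\C$ be its contraction along the pairs.

\begin{lem}\label{unit}
Let $t$ be an invariant tensor of this kind. Write $t=\sum_\mu t_\mu$, where $\mu\in(\Q/\Z)^I$ and $g$ acts on slot $i$ of $t_\mu$ by $e^{2\pi i\mu_i}$. Let ${\mathcal S}$ be a set of such $\mu$, and suppose that $s=\sum_{\mu\in{\mathcal S}}t_\mu$ has $c(s)\ne0$. Then modulo any proper ideal containing $\Ann U$, the series $H_t$ has a nonzero joint eigencomponent whose eigenvalue $\xi$ satisfies $\xi+\Z^I\in{\mathcal S}$.
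\end{lem}

\pf We have $Y(b^\alpha,w)e_\gamma=w^{-h-h'}(\delta_{\alpha\gamma}\1+O(w))$. Divide ${\mathcal H}_s$ by the corresponding powers of the $y_j-x_j$ and put $y_j=x_j$. The result is $c(s)\1$ times a nonzero polynomial in the $x_j$. So $\1$ is a linear combination of coefficients of ${\mathcal H}_s$.

By (\ref{top}), modulo $\Ann U$ the sum of the eigencomponents of $H_t$ with $\xi+\Z^I\in{\mathcal S}$ is $p(\theta)H_t$ for some polynomial $p$, and it acts on $U$ as $o({\mathcal H}_s)$. Hence its coefficients generate the unit ideal modulo $\Ann U$. \QED

The next lemma says that an invariant cluster of fields has integral exponents.

\begin{lem}\label{cluster}
Let $\emptyset\neq S\subsetneq I$ and $t\in(W^{\otimes S})^G\otimes(W^{\otimes (I\setminus S)})^G$.

(1) $H_t$ is annihilated by a product of operators $\theta_S-m$ with $m\in\Z$.

(2) If $t=t'\otimes t''$ with $t',t''$ invariant, and a polynomial $p(\theta)$ annihilates $H_t$, then $p(\theta+n)$ annihilates $H_{t'}H_{t''}$ for some $n\in\Z^I$.
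\end{lem}

\pf We may assume that $t=t'\otimes t''$. Realize $A$ as the top level of an admissible $V$-module and apply (\ref{top}) to $V$ with $g=1$. For $u,u'\in V$ and large even $N$ we find that
$$(\zeta-\zeta')^N\big[Y(\zeta^{L(0)}u,\zeta-1)Y(\zeta'^{L(0)}u',\zeta'-1)\1\big]$$
is a homogeneous polynomial of degree $N$ in $\zeta,\zeta'$. Its coefficient of $\zeta^N$ is $[u][u']$.

Now put $z_i=\zeta w_i$ for $i\in S$ and $z_j=\zeta'w_j$ for $j\notin S$. Let $L',L''$ be the degrees of the factors $\Delta$ for $t',t''$. By associativity, ${\mathcal H}_t$ becomes
$$\zeta^{L'}\zeta'^{L''}\prod_{i\in S,\,j\notin S}(\zeta w_i-\zeta'w_j)^{N_{ij}}\;
Y(\zeta^{L(0)}{\mathcal H}_{t'}(w),\zeta-1)Y(\zeta'^{L(0)}{\mathcal H}_{t''}(w),\zeta'-1)\1 .$$
Pass to $A$, remove the factor $\zeta^{L'}\zeta'^{L''}$, and take any coefficient in the $w_i-1$. We get a homogeneous rational function of $\zeta,\zeta'$ of degree $L-L'-L''$, with no pole except possibly at $\zeta=\zeta'$. It is also a power series in $\zeta-1,\zeta'-1$, so it is a polynomial.

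Since $\theta_S$ acts as $\zeta\partial/\partial\zeta$, the series $H_t$ is a sum of eigenvectors of $\theta_S$ with integer eigenvalues between $L'$ and $L-L''$. This proves (1). The component with eigenvalue $L-L''$ is $z^nH_{t'}H_{t''}$, where $n_i=\sum_{j\notin S}N_{ij}$ for $i\in S$ and $n_i=0$ otherwise. As $p(\theta)$ commutes with $\theta_S$, it annihilates this component. This proves (2). \QED

\section{Twisted sectors and prime ideals}

We prove Theorem \ref{t2} in this section, so $A$ is Noetherian. Put $\Gamma=G/G^\circ$. This finite group acts on $W^\circ=W^{G^\circ}$, and all tensors in this section have their entries in $W^\circ$. The first lemma is Benson's identity, applied to tensors instead of polynomials.

\begin{lem}\label{benson}
Let $t$ be an invariant tensor and $J\subsetneq I$ a set of $|\Gamma|$ slots. Then $H_t$ is annihilated by a product of operators $\theta_S-m$ with $\emptyset\ne S\subset J$ and $m\in\Z$.
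\end{lem}

\pf Identify $J$ with $\Gamma$. For $S\subset J$ let $\eta^{(S)}$ denote the action of $\eta\in\Gamma$ on all the slots in $S$. For each $\eta$ we have $\prod_{\gamma\in\Gamma}\big((\eta\gamma)^{(\{\gamma\})}-1\big)=0$, because the factor with $\gamma=\eta^{-1}$ vanishes. Expanding and summing over $\eta$ gives
$$|\Gamma|\cdot{\rm Id}=-\sum_{\emptyset\ne S\subset J}(-1)^{|S|}\Big(\sum_{\eta\in\Gamma}\eta^{(S)}\Big)\prod_{\gamma\in S}\gamma^{(\{\gamma\})}.$$
Apply this to $t$ and average over the diagonal action of $\Gamma$ on all slots. We get $t=\sum_St_S$ with $t_S\in(W^{\otimes S})^G\otimes(W^{\otimes(I\setminus S)})^G$, with the same bounds on the weights. Now use Lemma \ref{cluster} (1). \QED

Let ${\mathcal Q}$ be the set of monic polynomials in one variable all of whose roots are rational. It is directed by divisibility. The following result is the key step.

\begin{prop}\label{rational}
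Let $P$ be a prime ideal of $A$, let $t$ be an invariant tensor with at least two slots, and let $i$ be a slot. Then $Q(\theta_i)H_t\equiv0\pmod P$ for some $Q\in{\mathcal Q}$.
\end{prop}

\pf We work in the prime Noetherian ring $A/P$. Let $C_Q$ be the linear span of the coefficients of $Q(\theta_i)H_t$. Then $C_{Q'}\subset C_Q$ if $Q$ divides $Q'$. Assume that $C_Q\ne0$ for all $Q$.

Put $K=2|\Gamma|-1$. We first find $v^1,\dots,v^{K-1}\in V$, independent of $Q$, such that
\begin{equation}\label{nonzero}
C_Q[v^1]C_Q[v^2]\cdots[v^{K-1}]C_Q\ne0\quad\mbox{for all }Q\in{\mathcal Q}.
\end{equation}
Suppose inductively that a shorter product $B_Q$ of this form is nonzero for all $Q$. The right annihilator of $B_Q$ and the left annihilator of $C_Q$ increase with $Q$. Hence both are constant on the multiples of some $Q_0$. Since $A/P$ is prime, there is $v$ with $B_{Q_0}[v]C_{Q_0}\ne0$. If $B_Q[v]C_Q=0$ for a multiple $Q$ of $Q_0$, then $B_{Q_0}[v]C_Q=0$, and then $B_{Q_0}[v]C_{Q_0}=0$, which is false. So $B_Q[v]C_Q\neq0$ for all multiples of $Q_0$, and hence for all $Q$. This proves (\ref{nonzero}).

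Consider the tensor $t\otimes v^1\otimes t\otimes\cdots\otimes v^{K-1}\otimes t$ and the product
$$\Pi=H_t[v^1]H_t\cdots[v^{K-1}]H_t,$$
where each copy of $H_t$ has its own variables. Let $\xi_j$ be the operator $\theta_i$ for the $j$-th copy. By Lemma \ref{benson} and repeated use of Lemma \ref{cluster} (2), for each subset $J\subset\{1,\dots,K\}$ of size $|\Gamma|$ the series $\Pi$ is annihilated by a polynomial $p_J(\xi)$. This polynomial is a product of factors $\sum_{j\in S}\xi_j-m$ with $\emptyset\ne S\subset J$ and $m\in\Z$.

Let $Z\subset\C^K$ be the set of common zeros of the $p_J$. We claim that every point of $Z$ has a rational coordinate. The torsion free group $\C/\Q$ has a total order compatible with addition. If no coordinate is rational, then $|\Gamma|$ of the coordinates have the same sign in $\C/\Q$. No nonempty sum of these is an integer, so the corresponding $p_J$ does not vanish. This proves the claim.

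Now $Z$ is a finite union of affine subspaces, and a complex affine space is not a countable union of proper hyperplanes. So on each of these subspaces some coordinate is a rational constant. Hence $Q(\xi_1)\cdots Q(\xi_K)$ vanishes on $Z$ for some $Q\in{\mathcal Q}$. By the Nullstellensatz, after replacing $Q$ by a power, this polynomial lies in the ideal generated by the $p_J$. It therefore annihilates $\Pi$, contrary to (\ref{nonzero}). \QED

\noindent{\bf Proof of Theorem \ref{t2}.} Let $E\subset W^\circ$ be a homogeneous copy of a nontrivial irreducible representation of $\Gamma$, of dimension $d$. It is enough to show that $g$ and $g'$ have the same eigenvalues on every such $E$, counted with multiplicity. Suppose that $e^{2\pi i\mu}$ has multiplicity $r$ for $g$ and a smaller multiplicity for $g'$. Put $s=d+1-r$. Then $g'$ has at least $s$ eigenvalues different from $e^{2\pi i\mu}$.

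With $e_\alpha,b^\alpha$ as in Lemma \ref{dual}, define invariant tensors
$$t_n=\sum_{\sigma\in S_n}{\rm sgn}(\sigma)\sum_{\alpha_1,\dots,\alpha_n}
e_{\alpha_1}\otimes\cdots\otimes e_{\alpha_n}\otimes b^{\alpha_{\sigma(1)}}\otimes\cdots\otimes b^{\alpha_{\sigma(n)}},$$
with variables $x_1,\dots,x_n,y_1,\dots,y_n$. They do not depend on the basis $e_\alpha$, and $t_{d+1}=0$. If the indices $\alpha_j$ are restricted to a set of size $l$, then the contraction along the pairs $(x_j,y_j)$ is $l(l-1)\cdots(l-n+1)$. This is nonzero for $l\ge n$.

Take a basis of eigenvectors of $g$. By Lemma \ref{unit}, modulo $P+\Ann U$ the series $H_{t_r}$ has a nonzero eigencomponent for the operators $\theta_{x_i}$, with eigenvalues $\lambda_i\in\mu+\Z$. By Proposition \ref{rational}, modulo $P$ the series $H_{t_r}$ is a finite sum of generalized eigenvectors of these operators. The one with eigenvalues $\lambda_i$ must be nonzero. So there is a polynomial $p$ such that $D=p(\theta_x)H_{t_r}$ satisfies
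$$D\not\equiv0,\qquad\theta_{x_i}D\equiv\lambda_iD\pmod P\qquad(1\le i\le r).$$
Apply the same argument to $g'$ and $t_s$, restricting to the eigenvalues different from $e^{2\pi i\mu}$. Name the variables of $t_s$ by $x'_j,y'_j$. We get $D'=p'(\theta_{y'})H_{t_s}$ with
$$D'\not\equiv0,\qquad\theta_{y'_j}D'\equiv\lambda'_jD'\pmod P\qquad(1\le j\le s),$$
where $\lambda'_j\notin-\mu+\Z$. Since $P$ is prime, there is $v\in V$ with $D[v]D'\not\equiv0\pmod P$.

In the identity $t_{d+1}=0$, the permutations in $S_r\times S_s$ contribute $t_r\otimes t_s$. Each of the other terms has a factor $\sum_\alpha e_\alpha\otimes b^\alpha$ in some pair of slots $(x_i,y'_j)$, and this factor is invariant. Tensor the identity with $v$ and apply Lemma \ref{cluster} (1). It follows that $H_{t_r\otimes v\otimes t_s}$ is annihilated by a product of operators $\theta_{x_i}+\theta_{y'_j}-m$ with $m\in\Z$. By Lemma \ref{cluster} (2) the same is true of $H_{t_r}[v]H_{t_s}$, and hence of $D[v]D'$. But modulo $P$ each of these operators multiplies $D[v]D'$ by the nonzero number $\lambda_i+\lambda'_j-m$. This is a contradiction. \QED

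\section{Finiteness of the groups}

We now prove Theorem \ref{t1}. In this section $W$ is strongly finitely generated, and $g$ is an automorphism of order $T$. Our first aim is to show that $A_g(W)\neq0$.

Choose $h$ so large that $W_{\le h}$ strongly generates $W$. Fix a basis of $W_{\leq h}$ consisting of $\1$ and homogeneous eigenvectors of $g$ of positive weight, which we call the {\em generators}. The letters $C$ and $c$ denote positive constants, depending on $W$, $g$ and $h$, which may change from line to line. Counting ordered monomials in the generators gives
\begin{equation}\label{cardy}
\sum_n(\dim W_n)e^{-\beta n}\le e^{C/\beta}\qquad(\beta>0).
\end{equation}

\begin{lem}\label{norm}
For each $\ell\ge1$ there is a $g$-invariant norm on $W$ such that $\|u_jw\|\le(C\ell)^C\|w\|$ for all generators $u$, all $j\in\Z$ and all $w\in W_{\le\ell}$.
\end{lem}

\pf A {\em monomial} is an expression $x=u^1_{-j_1}\cdots u^p_{-j_p}\1$ with generators $u^i$ and $j_i\ge1$. Its {\em degree} is $\deg x=\sum\wt u^i$, which is at most $\wt x$. For $B\geq1$ give a linear combination $\sum c_xx$ the {\em size} $\sum|c_x|B^{\deg x}$, and let $\|w\|$ be the least size of an expression for $w$.

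Put $\ell'=\ell+2h(\ell+h)$, and for a generator $u$ and a monomial $x$ put $D=\wt u+\deg x$. We claim that one can take $B=(C\ell)^C$ so that, whenever $\wt x+2hD\le\ell'$, the vector $u_jx$ is a combination of monomials of degree at most $D$, of size at most $B^D$. The lemma follows from this claim.

For $j<0$ the claim is clear. For $j\ge0$ we use induction on $D$, and we may assume $j\le\ell'+h$. Commute $u_j$ to the right until it annihilates $\1$. This gives at most $\ell'$ terms, each containing a commutator
$$[u_j,v_{-l}]=\sum_{0\le i<2h}\binom ji(u_iv)_{j-l-i}.$$
Here $u_iv$ is a fixed combination of monomials of degree at most $\wt u+\wt v-1$. Expand its modes as normally ordered products of modes of generators, with the modes of nonnegative index on the right. Only products whose indices are $O(\ell)$ contribute. So the absolute values of all the coefficients that occur have sum at most $(C\ell)^C$, with $C$ independent of $B$.

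Apply the modes of nonnegative index one at a time. The total degree is now at most $D-1$, and these modes raise the weight by at most $2h$ altogether. So the induction hypothesis applies at each step. Thus $u_jx$ has an expression of size at most $(C\ell)^CB^{D-1}$, and the claim follows. \QED

Let $0<\beta\le1$ and $q=e^{-\beta}$. Define
$$F(a^1,z_1;\dots;a^m,z_m)=\tr_W\,Y(z_1^{L(0)}a^1,z_1)\cdots Y(z_m^{L(0)}a^m,z_m)\,gq^{L(0)}.$$

\begin{lem}\label{torus}
The series $F$ converges for $|z_1|>\dots>|z_m|>q|z_1|$. It extends to a meromorphic function on $(\C^*)^m$, symmetric in the pairs $(a^i,z_i)$, with poles only where $z_i\in q^\Z z_j$. It satisfies
\begin{equation}\label{period}
F(ga^1,qz_1;\dots)=F(a^1,z_1;\dots),
\end{equation}
and the Laurent expansion of $F(a,e^wz;b,z;\dots)$ at $w=0$ is $F(Y[a,w]b,z;\dots)$. Suppose that the $a^i$ belong to our basis of $W_{\le h}$, that $q\le|z_i|\le1$, and that the arguments of the $z_i$ are at least $1/m$ apart. Then
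\begin{equation}\label{bound}
|F|\le(Cm/\beta)^{Cm^2}e^{C/\beta}.
\end{equation}
\end{lem}

\pf Since $h$ can be enlarged, we may assume throughout that the $a^i$ are basis vectors. Absolute convergence follows from (\ref{cardy}) and Lemma \ref{norm}, and (\ref{period}) is the cyclicity of the trace.

Put $\Delta=\prod_{i<j}(z_i-z_j)^{2h}$ and $L=\deg\Delta$. The component $W_n\to W_n$ of $\Delta\prod_iY(z_i^{L(0)}a^i,z_i)$ is independent of the order of the fields. Moving any set $S$ of fields to the right, we see that each monomial $z^\xi$ in it has $\sum_{i\in S}\xi_i\ge-n$. Also $\sum_i\xi_i=L$. So there are at most $(2n+2L+1)^m$ monomials. Each coefficient is a signed sum of $2^L$ products of $m$ modes, with all intermediate weights at most $2n+L$. If $\rho^{-1}\le|z_i|\le1$ for all $i$, the contribution of $W_n$ to $\Delta F$ is therefore at most
$$(\dim W_n)\,2^L\big(C(n+L+1)\big)^{Cm}(\rho q)^n$$
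in absolute value.

Hence $\Delta F$ is holomorphic and symmetric on the domain where all $|z_i/z_j|<q^{-1}$. The translates of this domain under $(q^\Z)^m$ cover $(\C^*)^m$, so (\ref{period}) gives the continuation, with poles of order at most $2h$. The Laurent expansion holds on each $W_n$ by associativity. Taking $\rho=1$ and using (\ref{cardy}), we see that $|\Delta F|$ is bounded by the right side of (\ref{bound}) when all $|z_i|=1$.

Now consider
$$\tilde F=F\cdot\prod_{i<j}\big((z_i-z_j)(z_i-qz_j)(qz_i-z_j)\big)^{2h}.$$
It is holomorphic near the set $q\le|z_i|\le1$. Its maximum modulus on that set is attained at a point with $z_i=q^{\epsilon_i}z_i'$, where $|z'_i|=1$ and $\epsilon_i\in\{0,1\}$. There $|F(z)|=|F(z')|$ by (\ref{period}). One of the three factors for each pair $i<j$ equals $z'_i-z'_j$ or $q(z'_i-z'_j)$, and the other two have modulus at most $2$. Thus $|\tilde F|\le4^L\max_{|z_i|=1}|\Delta F|$. When the arguments are $1/m$ apart, each factor has modulus at least $c/m$. This gives (\ref{bound}). \QED

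\begin{thm}\label{exist}
There is an admissible $g$-twisted $W$-module with nonzero top level.
\end{thm}

\pf Otherwise $A_g(W)=0$. Taking $g$-invariant parts, we get a finite sum
\begin{equation}\label{one}
\1=\sum_n\Res_x\kappa_{r_n}(x)Y[a^n,x]b^n,\qquad a^n\in W^{r_n},\quad b^n\in W^{-r_n}.
\end{equation}
Enlarge $h$ so that all $a^n,b^n$ lie in $W_{\le h}$. We shall deduce that $f(\beta)=\tr_W\,ge^{-\beta L(0)}$ is identically zero. This is absurd, as $f(\beta)\to1$ for $\beta\to\infty$.

Let $0<\beta\le1$, $\lambda=\beta/2\pi i$ and $\ell=4\pi^2/\beta$. Put
$$\Phi(a^1,x_1;\dots;a^m,x_m)=F(\lambda^{L[0]}a^1,e^{\lambda x_1};\dots;\lambda^{L[0]}a^m,e^{\lambda x_m}).$$
This function has period $\ell$ in each variable, and its poles lie on $x_i-x_j\in\ell\Z+2\pi i\Z$. By (\ref{period}), a shift of $x_j$ by $2\pi i$ multiplies it by $e^{-2\pi ir/T}$ if $a^j\in W^r$. By (\ref{scale}), the expansion of $\Phi(a,x;b,y;\dots)$ at $x=y$ is $\Phi(Y[a,x-y]b,y;\dots)$.

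Let $0<\rho<\ell/4$. Suppose that the points of a given $\Phi(\dots)$ satisfy $\rho<|\re x_j|<\ell/4$. Insert the identity (\ref{one}) at a point $y$ with $\re y=0$. The function $\kappa_{r_n}(x-y)\Phi(a^n,x;b^n,y;\dots)$ has period $2\pi i$ in both $x$ and $y$. Its residue at $x=y$ is thus $1/2\pi i$ times the difference of its integrals over one period on the lines $\re x=\pm\rho$. Average over one period in $y$. Then move the line of $y$ to $\re y=\mp\rho$, which crosses no pole. We obtain
\begin{equation}\label{step}
\Phi(\dots)=\sum_{n,\pm}\frac{\pm1}{(2\pi i)^2}\int_{\re x=\pm\rho}\int_{\re y=\mp\rho}\kappa_{r_n}(x-y)\Phi(a^n,x;b^n,y;\dots)\,dy\,dx,
\end{equation}
where the imaginary parts run from $-2\pi$ to $0$.

Start with no insertion, so that $\Phi=f(\beta)$. Apply (\ref{step}) $k$ times, with $\rho=(2k-j)\ell/8k$ for $j=1,\dots,k$. By (\ref{kappa}), each kernel has modulus at most $Ce^{-2\rho/T}\le Ce^{-\pi^2/T\beta}$. The $2k$ points $z=e^{\lambda x}$ satisfy $q\le|z|\le1$, and their arguments are at least $\pi/4k$ apart. The vectors $\lambda^{L[0]}a^n$ and $\lambda^{L[0]}b^n$ are bounded combinations of basis vectors. So (\ref{bound}) gives
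$$|f(\beta)|\le\big(Ce^{-\pi^2/T\beta}\big)^k(Ck/\beta)^{Ck^2}e^{C/\beta}.$$
Taking $k=\lceil\beta^{-1/2}\rceil$, we find that $|f(\beta)|\le\exp(-c\beta^{-3/2})$ for small $\beta>0$.

By (\ref{cardy}), $f(1/w)$ is holomorphic for $\re w>0$ and bounded by $\exp(C|w|^2/\re w)$. So for a suitable $C$ the function $\phi(w)=e^{-Cw}f(1/w)$ has modulus at most $1$ in the sector $|\arg w|\le2\pi/5$. Let $R>0$. The function $\phi(w)\exp(Rw^{5/4})$ has modulus at most $1$ on the two boundary rays, and it is bounded on the positive real axis. By the Phragm\'en--Lindel\"of principle it is bounded in each half of the sector. Hence its modulus is at most $1$ in the whole sector. Letting $R\to\infty$ gives $\phi=0$ on the positive real axis, so $f=0$. \QED

\begin{prop}\label{rank}
Under the hypotheses of Theorem \ref{t1}, the rank of $G$ is at most $\dim X_V$.
\end{prop}

\pf Let ${\mathbb T}$ be a maximal torus of $G$, of dimension $r$, and suppose that $r>\dim X_V$. As ${\mathbb T}$ acts faithfully, there are homogeneous irreducible $G$-submodules $E_1,\dots,E_r$ of $W$ and linearly independent weights $\chi_i$ of $E_i$. Let $t$ be the tensor product of the $r$ tensors $\sum_\alpha e_\alpha\otimes b^\alpha$ given by Lemma \ref{dual}, with variables $(x_i,y_i)$. Put $B=(L+1)\max_i\dim E_i$, where $L=\deg\Delta$.

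Let $p$ be a polynomial of degree at most $n$ in $r$ variables. Consider the $B^{2r}$ Taylor coefficients of $p(\theta_x)H_t$ of order less than $B$ in each variable. They lie in $F_{n+n_0}A$, with $n_0$ independent of $n$. By (\ref{gk}) their vanishing imposes $O(n^{\dim X_V})$ linear conditions on $p$. So for large $n$ they all vanish for some $p\ne0$.

Let $g\in{\mathbb T}$ have finite order, and let $U\ne0$ be a top level given by Theorem \ref{exist}. By (\ref{top}), on $U$ the series $p(\theta_x)H_t$ is a combination of monomials with at most $B$ different exponents in each variable. Such a combination is determined by the Taylor coefficients above, so it is zero. By Lemma \ref{unit}, $H_t$ contains on $U$ a monomial whose exponents $\xi_i\in[0,L]$ in the $x_i$ satisfy $e^{2\pi i\xi_i}=\chi_i(g)$. Therefore $p(\xi)=0$.

As $g$ varies, $\xi$ takes every value in $\Q^r/\Z^r$. Hence the nonzero polynomial $\prod_{m\in\{0,\dots,L\}^r}p(\xi+m)$ vanishes on $\Q^r\cap[0,1)^r$. This is impossible. \QED

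\noindent{\bf Proof of Theorem \ref{t1}.} The group $G$ acts faithfully on the finite dimensional space $W_{\le h}$, so it is a Lie group and $\Gamma=G/G^\circ$ is finite. Every component of a compact Lie group contains an element of finite order. For each conjugacy class of $\Gamma$ choose such an element $g$ above it, and a top level $U_g\ne0$ as in Theorem \ref{exist}. Choose a maximal ideal of $A$ containing $\Ann U_g$, and a minimal prime ideal $P_g$ inside it. Then $P_g+\Ann U_g\ne A$. By Theorem \ref{t2}, different classes give different ideals $P_g$. This proves (1), and (2) is Proposition \ref{rank}.

By Landau's theorem \cite{La}, there are only finitely many finite groups with at most $\nu(V)$ conjugacy classes. There are also only finitely many connected compact Lie groups of bounded rank. It remains to count the extensions of a given $\Gamma$ by a given $G^\circ$. The outer automorphism group of $G^\circ$ is an arithmetic group, so it has finitely many conjugacy classes of finite subgroups. For each outer action of $\Gamma$ the group $H^2(\Gamma,Z(G^\circ))$ is finite. So there are finitely many extensions, and the proof is complete. \QED

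\section{Applications}

In this section an {\em orbifold extension} of $V$ with group $G$ is a pair $(W,G)$ as in Theorem \ref{t1}. The first consequence is immediate.

\begin{coro}\label{finite}
Let $V$ be strongly finitely generated. The orders of the finite groups of orbifold extensions of $V$ are bounded by a function of $\nu(V)$ alone. A finite abelian group which occurs has order at most $\nu(V)$. In particular, there is no infinite chain $W^1\subsetneq W^2\subsetneq\cdots$ of orbifold extensions of $V$ with finite groups.
\end{coro}

For the last assertion, note that the group of $W^j$ has as many irreducible characters as $W^j$ has inequivalent irreducible $V$-submodules, and that the multiplicities are their degrees \cite{DLM1}. So the orders of the groups increase strictly along such a chain.

Recall that $V$ is {\em freely generated} by finitely many vectors if the ordered monomials in these vectors form a basis. Then ${\rm gr}A(V)$ is a polynomial ring \cite{DSK}, so $A(V)$ is a domain and $\nu(V)=1$.

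\begin{coro}\label{free}
If $V$ is strongly finitely generated and $A(V)$ is prime, then the group of every orbifold extension of $V$ is connected. In particular, let $G\ne1$ be a finite group of automorphisms of a simple, strongly finitely generated vertex operator algebra $W$ of CFT type. Then $W^G$ is not freely generated by finitely many vectors.
\end{coro}

Thus no finite group plays the role which reflection groups play in the Chevalley--Shephard--Todd theorem. The corollary applies to the Heisenberg algebras and to the universal Virasoro, affine and $W$-algebras of CFT type.

Connected groups do occur, and the bound on the rank is attained. The Heisenberg algebra of rank $r$ has $\dim X_V=r$, and it is the fixed point algebra of an $r$-dimensional torus in any lattice vertex operator algebra of rank $r$. Similarly, the Virasoro algebra $L(1,0)$ has $\dim X_V=1$, and it is the fixed point algebra of $SO(3)$ in the lattice algebra of type $A_1$.

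Finally we return to the vertex operator superalgebras of \cite{DH}.

\begin{coro}
Let $G$ be a finite group of automorphisms of a simple vertex operator superalgebra $W=W_{\bar0}\oplus W_{\bar1}$, and let $V=W^G$. Suppose that $W_{\bar0}$ and $V_{\bar0}$ are strongly finitely generated and of CFT type. Then $|G|$ is bounded by a function of $\nu(V_{\bar0})$.
\end{coro}

\pf The algebra $W_{\bar0}$ is simple, and $W_{\bar1}$ is zero or an irreducible $W_{\bar0}$-module. So an automorphism which is trivial on $W_{\bar0}$ acts on $W_{\bar1}$ by a scalar, and this scalar is $\pm1$. Thus the image of $G$ in ${\rm Aut}(W_{\bar0})$ has order at least $|G|/2$. Its fixed point algebra is $V_{\bar0}$, and Corollary \ref{finite} applies. \QED

\end{document}
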